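# Badly approximable matrices on analytic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to null sets, which subsets of a real analytic manifold of matrices can be its set of badly approximable points. This set is always open modulo a null set, and every open set occurs. In particular, the zero–one law for bad approximability fails, already on a line of $4\times4$ matrices. By contrast, if one point of a connected analytic manifold of lattices has a dense orbit under a diagonal flow, then almost every point does.

## 1. Introduction

A real matrix $Y\in M_{m,n}$ is *badly approximable* if
$$\operatorname{bad}(Y):=\inf\{\|Yq+p\|^m\|q\|^n : p\in\mathbb Z^m,\ q\in\mathbb Z^n\smallsetminus\{0\}\}$$
is positive. These matrices form a null set, by a theorem of Khintchine, and Schmidt [Sc] showed that this set has full Hausdorff dimension. Dani [D] expressed the condition dynamically. Put
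$$d=m+n,\qquad G=\mathrm{SL}_d(\mathbb R),\qquad \Gamma=\mathrm{SL}_d(\mathbb Z),\qquad X=G/\Gamma .$$
Then $\operatorname{bad}(Y)$ is bounded away from zero on a set of matrices if and only if the corresponding trajectories
$$\left\{\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix}\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix}\Gamma : t\ge0\right\}\tag{1.1}$$
lie in one compact subset of $X$.

Now let $U\subset\mathbb R^k$ be open and connected, let $f:U\to M_{m,n}$ be real analytic, and put
$$\mathrm{Bad}(f)=\{s\in U:\operatorname{bad}(f(s))>0\}.$$
If $\min(m,n)=1$ and $f$ is an immersion, this set is null. Indeed, Beresnevich, Datta, Ghosh and Ward [BDGW] proved this for all $C^2$ submanifolds of $\mathbb R^n$. For general $m,n$, equidistribution theorems give the same conclusion when the manifold avoids certain algebraic obstructions; see Yang [Y], and the earlier work of Shah [S3] on vectors.

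Some hypothesis is needed for matrices. If $\omega$ is the golden ratio, then $\left(\begin{smallmatrix}\omega&s\\0&\omega\end{smallmatrix}\right)$ is badly approximable for every $s$. Anisotropic Hermitian forms similarly yield whole circles of badly approximable complex numbers [H, DS].

In all these cases $\mathrm{Bad}(f)$ is null or conull, and other Diophantine properties obey such a law with no hypothesis on $f$. Kleinbock [K] proved that if one value of $f$ is not very well approximable, or is not singular, then the same holds for almost every value. His work was motivated by a theorem of Dani, according to which, on a line in an expanding horospherical orbit, either no point or almost every point has a dense trajectory; see [K, Theorem 1.1]. To our knowledge, it has remained open whether $\mathrm{Bad}(f)$ must be null or conull.

We show that the answer is negative, and find the law that holds instead.

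**Theorem 1.1.**

(a) *For every analytic $f:U\to M_{m,n}$, almost every point of $\mathrm{Bad}(f)$ has a neighborhood on which $\operatorname{bad}\circ f$ is bounded away from zero. Thus $\mathrm{Bad}(f)$ differs from its interior by a null set.*

(b) *For every nonempty compact $C\subset\mathbb R$ there are $Y_0,Y_1\in M_{4,4}$, with $Y_1$ of rank one, such that $Y_0+sY_1$ is badly approximable if and only if $s\notin C$.*

(c) *If $U\subset\mathbb R^k$ is bounded, then every open subset of $U$ equals $\mathrm{Bad}(f)$ for some analytic embedding $f:U\to M_{k+4,k+4}$.*

In view of (1.1), part (a) is a special case of the first half of the next theorem. The second half extends Dani's dichotomy on $X$ from lines to all analytic manifolds.

**Theorem 1.2.** *Let $d\ge2$, and let $\varphi:U\to G$ be analytic.*

(a) *Let $F$ be any subset of $G$. Almost every $s$ for which $F\varphi(s)\Gamma$ is bounded has a neighborhood $U'$ such that $F\varphi(U')\Gamma$ is bounded.*

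(b) *Let $\{g_t\}$ be a one-parameter group of diagonal matrices, and let $T\subset[0,\infty)$. If $\{g_t\varphi(s)\Gamma:t\in T\}$ is dense in $X$ for one $s\in U$, then it is dense for almost every $s\in U$.*

**Remark 1.3.** Theorem 1.1(a) gives a criterion valid for every analytic manifold: $\mathrm{Bad}(f)$ is null if and only if its complement is dense. Since $F$ is arbitrary in Theorem 1.2(a), the criterion also holds for approximation with weights.

**Remark 1.4.** Taking $C=[0,1]$ in Theorem 1.1(b), we get a line whose points are all badly approximable outside one segment, and none of them on it. By [K], almost every point of that segment is nevertheless neither singular nor very well approximable.

**Remark 1.5.** Adding diagonal entries $\omega$ gives such lines in $M_{n,n}$ for every $n\ge4$. By [BDGW], there are none when $\min(m,n)=1$. We do not determine which other formats admit them.

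In §2 we prove Theorem 1.1(b),(c) by an explicit construction. In §3 we reduce Theorem 1.2 to a proposition about vectors that stay bounded along a translate of $\varphi$, and §4 proves that proposition. The outside ingredients are the theorem of Ratner and Shah on polynomial trajectories and the nondivergence estimate of Kleinbock and Margulis. The use of rational vectors to detect intermediate subgroups comes from the linearization method [DM, EMS].

## 2. Linear forms and badly approximable families

Let $\omega=(1+\sqrt5)/2$ and $\mathcal O=\mathbb Z[\omega]$, a dense subring of $\mathbb R$. Write $\bar y$ for the Galois conjugate of $y$, so that $|y\bar y|\ge1$ for nonzero $y\in\mathcal O$.

Fix $k\ge0$ and put $n=k+4$. A *frame* is a group isomorphism
$$(a,b,c,d_0,\dots,d_k):\mathbb Z^{2n}\to\mathcal O^n.$$
Its components and their conjugates extend to real linear forms on $\mathbb R^{2n}$. With $x=(p,q)\in\mathbb Z^n\times\mathbb Z^n$, the *initial frame* is
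$$a=q_1+\omega q_2,\quad b=p_1+\omega q_3,\quad c=p_2+\omega q_4,\quad d_0=p_3+\omega p_4,\quad d_l=p_{4+l}+\omega q_{4+l}\ \ (l\ge1).$$
The parameters will be $w\in\mathbb R$ and $u=(u_1,\dots,u_k)\in\mathbb R^k$, and we set $u_0=1$.

**Proposition 2.1.** *Let $\theta^{(j)}\in\mathcal O^{k+1}$, $j\ge0$, be a sequence bounded in $\mathbb R^{k+1}$, with $\theta^{(0)}=0$, whose consecutive terms differ in at most one coordinate. Put*
$$A_j=A_j(w,u)=w-\sum_{l=0}^k\theta^{(j)}_lu_l .$$
*There are linear forms $b^\infty,c^\infty,d_l^\infty,z_l^\infty$, as close as we wish to the initial forms $b,c,d_l,\bar d_l$, such that the system*
$$L_{w,u}=\Big(b^\infty,\ c^\infty,\ d_0^\infty,\dots,d_k^\infty,\ wa+\sum_{l=0}^ku_lz_l^\infty\Big)\tag{2.1}$$
*satisfies, for every $(w,u)$,*
$$\inf_{x\in\mathbb Z^{2n}\smallsetminus\{0\}}\|x\|\,\|L_{w,u}(x)\|>0\iff\liminf_{j\to\infty}|A_j(w,u)|>0.\tag{2.2}$$

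*Proof of Theorem 1.1(b),(c).* The form $a$ does not involve $p$, so $L_{w,u}(p,q)=P(u)p+P'(w,u)q$. For the initial forms, $\det P(u)=\pm\sqrt5$ for all $u$. We may therefore assume that $P(u)$ is invertible on a prescribed bounded set of $u$. The left side of (2.2) then says that $P(u)^{-1}P'(w,u)$ is badly approximable.

For (b), take $k=0$, $w=s$, and a bounded sequence $\theta^{(j)}$ whose set of subsequential limits is $C$. Here $P$ is constant, and $s$ enters only one row of $P'$, linearly.

For (c), let $C$ be the complement in $\overline U$ of the given open set. It is compact and nonempty. Take $u=s$ and $w=|s|^2$, using the Euclidean norm. For $\theta(y)=(-|y|^2,2y)$ we have
$$w-\sum_l\theta_l(y)u_l=|s-y|^2 .$$
Choose $y_i\in C$ with $C$ as their set of subsequential limits, and choose points of $\mathcal O^{k+1}$ within $1/i$ of $\theta(y_i)$.

Starting from $0$, join each point to the next as follows. First change the coordinate $\theta_0$ to $-D$, then change the other coordinates one at a time, and finally give $\theta_0$ its new value. If $D$ is a large fixed integer, all the inserted terms have $A_j\ge1$ for every $s$. Hence $\liminf|A_j|=0$ exactly when $s\in C$.

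Finally, the matrix $f(s)=P(s)^{-1}P'(|s|^2,s)$ determines the span of the forms (2.1). The forms $a,b^\infty,c^\infty,d_l^\infty,z_l^\infty$ are linearly independent, so this span determines $s$ by a rational formula that is regular on $f(U)$. Thus $f$ is an embedding. ∎

*Proof of Proposition 2.1.* At stage $j$ we have a frame, the vector $\theta=\theta^{(j)}$, and real numbers $\lambda$ and $\mu_0,\dots,\mu_k\ge0$. At stage $0$ we use the initial frame, and all these numbers vanish. Put $\mu=\sum\mu_l$ and
$$\beta=\bar b+\mu a,\qquad e=\bar c+\lambda b,\qquad z_l=\bar d_l-\theta_la+\mu_lc .$$
Let $\mathcal S_j$ be the list of the $2n$ forms $a,\bar a,b,\beta,c,e,d_l,z_l$. The list $\mathcal S_0$ is a basis of the dual of $\mathbb R^{2n}$.

Primes will denote the objects of stage $j+1$. Suppose $\theta'$ is obtained by adding $\kappa\in\mathcal O$ to $\theta_i$. For a small unit $\varepsilon=\omega^{-2N}$, define
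$$a'=a,\qquad b'=b-\varepsilon\bar a,\qquad c'=c-\kappa\varepsilon^2\,\overline{b'},\qquad d_i'=d_i-\varepsilon\bar c,$$
$$\mu_i'=\mu_i+\varepsilon^{-1},\qquad\lambda'=\lambda+\bar\kappa\varepsilon^{-2},$$
and leave $d_l,\mu_l$ unchanged for $l\ne i$. This substitution is $\mathbb Z$-linear and unitriangular, so it gives a frame. Since $\bar\varepsilon=\varepsilon^{-1}$,
$$\overline{b'}=\bar b-\varepsilon^{-1}a,\qquad\overline{c'}=\bar c-\bar\kappa\varepsilon^{-2}b',\qquad\overline{d_i'}=\bar d_i-\varepsilon^{-1}c .$$
It follows that
$$\Delta:=c-c'=\kappa\varepsilon(\varepsilon\bar b-a)=\kappa\varepsilon\big(\varepsilon\beta-(1+\varepsilon\mu)a\big),\tag{2.3}$$
and that
$$\begin{gathered}\beta'=\beta,\qquad e'=\bar c+\lambda b'=e-\lambda\varepsilon\bar a,\\ z_i'=z_i-\mu_i\Delta-\kappa\varepsilon\bar b,\qquad z_l'=z_l-\mu_l\Delta\quad(l\neq i).\end{gathered}\tag{2.4}$$
Thus $\mathcal S_{j+1}\to\mathcal S_j$ as $\varepsilon\to0$, even though $\theta$ has moved by the fixed amount $\kappa$. This is what makes the construction possible.

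We now fix the parameters. At stage $j$, let $x_j\in\mathbb Z^{2n}$ be a vector at which $b=c=d_0=\dots=d_k=0$, while $a$ is a unit with $(1+\mu)|a|\le|\bar a|$. Choose
$$R_j\ge\max\big(2R_{j-1},\ \|x_j\|,\ 1+\mu+|\lambda|\big),$$
where $R_{-1}$ is a large constant. Then take $\varepsilon$ so small that
$$\varepsilon(1+\mu+|\lambda|)\le2^{-j}\qquad\text{and}\qquad\|\mathcal S_{j+1}-\mathcal S_j\|\le2^{-j-1}R_j^{-2}.$$
The lists converge to a list $\mathcal S_\infty$, which supplies the required forms, and
$$\|\mathcal S_\infty-\mathcal S_j\|\le2^{-j}R_j^{-2}.\tag{2.5}$$
If $R_{-1}$ is large, all the lists are close to $\mathcal S_0$. In particular $\|\mathcal S_j(x)\|\asymp\|x\|$, uniformly in $j$.

Fix $(w,u)$. Write $L=L_{w,u}$, and let $L_j$ be the system (2.1) formed from $\mathcal S_j$. At $x_j$ we have $e=0$, $\beta=\mu a$ and $z_l=-\theta_la$. So $\|x_j\|\ll|\bar a|$ and $L_j(x_j)=(0,\dots,0,A_ja)$. By (2.5),
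$$\|x_j\|\,\|L(x_j)\|\ll|A_j|+2^{-j}.$$
This proves one implication in (2.2).

For the other, assume $\liminf|A_j|>0$. Lemma 2.2 below and (2.5) give
$$\|x\|\|L(x)\|\ge\delta-O(2^{-j})\qquad\text{when }R_j\le\|x\|\le R_{j+1}\text{ and }j\text{ is large}.$$
So $\|x\|\|L(x)\|\ge\delta/2$ for all but finitely many integer vectors $x$. Taking multiples shows that $L$ vanishes at no nonzero integer vector, and the infimum is positive. ∎

**Lemma 2.2.** *If $\liminf|A_j|>0$, there is $\delta>0$ such that $\|x\|\|L_{j+1}(x)\|>\delta$ for all large $j$ and all $x\in\mathbb Z^{2n}$ with $\|x\|\ge R_j$.*

*Proof.* All forms are evaluated at $x$. Put $Q=\|x\|$ and $\ell'=wa+\sum u_lz_l'$. Suppose that, for some $\delta\le1$,
$$|b'|,\ |c'|,\ |d_l'|,\ |\ell'|\le\delta/Q .$$
Implied constants do not depend on $j$, $x$ or $\delta$. We use the following principle a bounded number of times. It is valid once $\delta$ is small enough.

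$(*)$ If $y\in\mathcal O$, $|y|\ll\delta/Q$ and $|\bar y|\ll Q$, then $y=0$.

Every form in $\mathcal S_j$ or $\mathcal S_{j+1}$ is $O(Q)$, and $\mu,|\lambda|\le Q$. By (2.3), $|c|\ll\delta/Q+\varepsilon Q$. Therefore
$$|\bar c|=|e'-\lambda b'|\ll Q,\qquad|\bar d_l|=|z_l+\theta_la-\mu_lc|\ll Q .$$
By $(*)$, $d_l=d_l'=0$ for $l\ne i$.

Put $\nu=\sum u_l\mu_l$, so that $|\nu|\ll\mu$. The definition of $z_l'$ and (2.4) give two expressions for $\ell'$:
$$\ell'=A_{j+1}a+u_i\overline{d_i'}+(\nu+u_i\varepsilon^{-1})c',\tag{2.6}$$
$$\ell'=(A_j+u_i\kappa\varepsilon\mu)a+u_i\bar d_i+\nu c'-u_i\kappa\varepsilon\beta.\tag{2.7}$$
Since $\varepsilon\mu\le2^{-j}$, both coefficients of $a$ are bounded away from zero for large $j$.

*Step 1: one of $d_i,d_i'$ vanishes, and $|a|\ll\delta/(\varepsilon Q)$.* If $\varepsilon Q^2\le\delta$, then $|d_i|\le|d_i'|+\varepsilon|\bar c|\ll\delta/Q$, so $d_i=0$. Then (2.7) gives
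$$|a|\ll(1+\mu)\delta/Q+\varepsilon Q\ll\delta/(\varepsilon Q).$$
If $\varepsilon Q^2>\delta$, then
$$|\overline{d_i'}|=|z_i'+\theta_i'a-\mu_i'c'|\ll Q+\delta/(\varepsilon Q)\ll Q .$$
So $d_i'=0$, and the bound on $a$ follows from (2.6).

*Step 2: $d_i'=0$ and $|a|\ll\varepsilon Q$.* If $\varepsilon^2Q^2>\delta$, this follows from the second case of Step 1. Otherwise (2.3) and Step 1 give
$$|c|\ll\delta/Q+\varepsilon^2Q+\varepsilon|a|\ll\delta/Q,$$
so $c=0$. Hence $d_i=d_i'$, and both vanish. Substituting $c'=-\Delta$ in (2.7), we get
$$\ell'=\big(A_j+O(\varepsilon\mu)\big)a+O(\varepsilon Q).$$
Thus $|a|\ll\delta/Q+\varepsilon Q$. If $\varepsilon Q^2>\delta$, this is the desired bound. If not, $a=0$ by $(*)$.

*Step 3.* By Step 2, $\overline{b'}=\beta-(\mu+\varepsilon^{-1})a$ is $O(Q)$, so $b'=0$. Then $c=c'$, and $(*)$ gives $c'=0$. Now (2.6) reads $\ell'=A_{j+1}a$, so $a=0$ by $(*)$. Every component of the new frame vanishes at $x$, which contradicts $x\ne0$. ∎

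## 3. Lattices and polynomial trajectories

The proof of Theorem 1.2 involves several scales that tend to zero at different rates. It is convenient to handle them in an ultrapower over a nonprincipal ultrafilter on $\mathbb N$. We use transfer, countable saturation and Loeb measure, for which see [Go].

We write ${}^*Z$ for the ultrapower of $Z$, $\approx$ for infinitesimal closeness, and $\operatorname{st}$ for the standard part. The notation $\rho\prec\rho'$ means that $\rho/\rho'$ is infinitesimal. A point of ${}^*X$ is *finite* if it lies in ${}^*K$ for some compact $K\subset X$. Every internal ball carries the Loeb measure of its normalized volume.

A *representation* is a finite-dimensional representation $V$ of $\mathrm{SL}_d$ over $\mathbb Q$, equipped with a norm and a $\Gamma$-invariant lattice $V(\mathbb Z)$. Fix one from each of the countably many isomorphism classes, and let $\mathcal P$ be the disjoint union of the lattices $V(\mathbb Z)$. The stabilizer of $p\in\mathcal P$ in $\mathrm{SL}_d$ is denoted by $H_p$.

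In the rest of the paper $s_*\in U$, $r>0$ is infinitesimal, $g\in{}^*G$, and
$$B=B(s_*,r),\qquad\psi(s)=g\varphi(s).$$

**Lemma 3.1.** *Let $q\in{}^*V(\mathbb R)$ be nonzero, let $s\approx s_*$, and let $\rho>0$ be infinitesimal. Put $M=\sup_{B(s,\rho)}\|\psi(\cdot)q\|$. There is a nonzero standard polynomial map $v$ such that*
$$M^{-1}\psi(s+\rho\tau)q\approx v(\tau)\quad\text{for all finite }\tau .$$

*Proof.* The matrix coefficients of $\varphi$ in $V$ span a finite-dimensional space $\mathcal F$ of analytic functions. The map $\Phi=\psi(\cdot)q$ belongs to ${}^*(\mathcal F\otimes V(\mathbb R))$. Choose $l$ such that no nonzero element of $\mathcal F$ has zero $l$-jet at $s_*$. The Taylor polynomial of degree $l$ of $\tau\mapsto\Phi(s+\rho\tau)$ has norm $\gg\rho^l\|\Phi\|$. For finite $\tau$, the remainder is $O(\rho^{l+1}\|\Phi\|)$. Normalize and take standard parts. ∎

We will use two consequences. If $\psi(\cdot)q$ is finite on a subset of $B(s,\rho)$ of positive measure, then it is finite on $B(s,R\rho)$ for every finite $R$. In that case its variation on $B(s,\rho')$ is infinitesimal whenever $\rho'\prec\rho$.

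Next we recall two known results. The first combines Shah's extension [S2] of Ratner's orbit closure theorem [R] with the description of orbit closures in arithmetic quotients [S1, Proposition 3.2].

**Theorem 3.2.** *Let $\Theta:\mathbb R^k\to\mathrm{SL}_n(\mathbb R)$ be a polynomial map with $\Theta(0)=I$. Let $J$ be the smallest algebraic $\mathbb Q$-subgroup containing its image. Then the closure of $\Theta(\mathbb R^k)\mathrm{SL}_n(\mathbb Z)$ is $J(\mathbb R)^\circ\,\mathrm{SL}_n(\mathbb Z)$.*

This group $J$ is connected. It has no nontrivial $\mathbb Q$-characters, because an invertible polynomial is constant.

The second result is [KM, Theorem 5.2]. Its hypothesis on good functions holds for analytic maps by [K, Proposition 2.1].

**Theorem 3.3.** *There are $C,\alpha>0$ and a neighborhood of $s_*$ such that the following holds for every ball $B_0$ in that neighborhood and every $g_0\in G$. Suppose that, for each nonzero primitive subgroup $\Lambda\subset\mathbb Z^d$, the covolume of $g_0\varphi(s)\Lambda$ is at least $1$ for some $s\in B_0$. Then, for every $\epsilon>0$, the proportion of $s\in B_0$ for which $g_0\varphi(s)\mathbb Z^d$ has a nonzero vector shorter than $\epsilon$ is at most $C\epsilon^\alpha$.*

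Both parts of Theorem 1.2 reduce to the following statement.

**Proposition 3.4.** *Let $K\subset X$ be closed. Suppose that, for almost every $s\in B$, the point $\psi(s)\Gamma$ is finite and its standard part lies in $K$. Then there are $\gamma\in{}^*\Gamma$ and $p\in\mathcal P$ such that $\psi(\cdot)\gamma p$ is finite on $B$, and:*

(i) *if $K$ is compact, then $H_p(\mathbb R)\Gamma/\Gamma$ is compact;*

(ii) *if $H_p=\mathrm{SL}_d$, then $K=X$.*

*Proof of Theorem 1.2(a).* For compact $K\subset X$, let $E=\{s:F\varphi(s)\Gamma\subset K\}$. It suffices to show that every Lebesgue density point $s_*\in E$ has a neighborhood of the required kind.

Suppose it does not. Then there are $g\in{}^*F$ and $s^\dagger\approx s_*$ such that $g\varphi(s^\dagger)\Gamma$ is not finite. Take $r=2|s^\dagger-s_*|$. The set ${}^*E$ has full measure in $B$, so Proposition 3.4 provides $\gamma$ and $p$.

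Choose a compact $\Omega\subset G$ with $\Omega\Gamma\supset K$. For $s\in{}^*E\cap B$, write $\psi(s)\gamma=h\delta$ with $h\in{}^*\Omega$ and $\delta\in{}^*\Gamma$. The integer vectors $\delta p$ have uniformly bounded norm, so they lie in a finite set $\Sigma\subset\Gamma p$. Thus
$$\operatorname{st}(\psi(s)\gamma p)\in\Omega\Sigma$$
for almost every $s\in B$. By Lemma 3.1 and continuity, this holds for every $s\in B$, including $s^\dagger$.

Now $\Omega\Sigma\subset Gp$, and $G/H_p(\mathbb R)\to Gp$ is a homeomorphism, since orbits of algebraic actions are locally closed. Hence $\psi(s^\dagger)\gamma$ is the product of a finite element of ${}^*G$ and an element of ${}^*H_p(\mathbb R)$. By (i), $\psi(s^\dagger)\Gamma$ is finite, a contradiction. ∎

*Proof of Theorem 1.2(b).* Let $s_0$ have a dense trajectory. Let $P$ be the block triangular group of those $h\in G$ for which $g_thg_{-t}$ converges as $t\to\infty$. If $\varphi(s)\varphi(s_0)^{-1}\in P$ near $s_0$, then the same holds on $U$ by analyticity, and every trajectory is dense.

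Otherwise there is a segment $c(\sigma)=s_0+\sigma\xi$ on which the logarithmic derivative $(\varphi\circ c)'(\varphi\circ c)^{-1}$ does not stay in the Lie algebra of $P$. Decompose this derivative into eigenvectors of $\operatorname{Ad}g_t$. Among the components that are not identically zero, let $Z(\sigma)$ have the largest exponent $\chi$. Then $\chi>0$. Write $Z(\sigma)=\sigma^jZ_1(\sigma)$ with $Z_1(0)\neq0$.

The conjugates of $Z_1(0)$ span $\mathfrak{sl}_d(\mathbb R)$. So for each $p\in\mathcal P$ that is not $G$-invariant, the equation $Z_1(0)yp=0$ defines a proper algebraic subset of $G$. Choose $y$ outside all these sets. By density, there are an infinite $t\in{}^*T$ and $\gamma_0\in{}^*\Gamma$ with $g_t\varphi(s_0)\gamma_0\approx y$. Take $g=g_t$.

We claim that, for non-invariant $q\in{}^*V(\mathbb Z)$, the map $\psi(\cdot)q$ is finite on no ball of standard radius. Otherwise it is infinitely close, in ${}^*(\mathcal F\otimes V(\mathbb R))$, to a standard map $v$. Then $p=\gamma_0^{-1}q$ is finite, hence standard, and $v(s_0)=yp$. Differentiate $\psi(c(\sigma))q$, divide by $e^{\chi t}$, and take standard parts. The result is $Z(\sigma)v(c(\sigma))=0$. Hence $Z_1(0)yp=0$, contrary to the choice of $y$.

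Now suppose the conclusion fails. Then there is a closed $K\ne X$ containing the trajectories of a set of parameters of positive measure. Let $s_*$ be a density point of this set.

By the claim, for every large standard $N$ and every non-invariant internal integer vector $q$ in the first $N$ representations,
$$\sup_{B(s_*,1/N)}\|\psi(\cdot)q\|\ge N .$$
Countable saturation gives an infinitesimal $r$ for which $\sup_B\|\psi(\cdot)q\|$ is infinite for all such $q$, in all representations.

Applied to the exterior powers of $\mathbb R^d$, this verifies the hypothesis of Theorem 3.3. Hence $\psi(s)\Gamma$ is finite for almost every $s\in B$, and Proposition 3.4 applies. By the choice of $r$, the vector $p$ that it provides is invariant. Then (ii) gives $K=X$, a contradiction. ∎

## 4. Scales and stabilizers

It remains to prove Proposition 3.4. We start at a typical point of $B$ and pass to larger and larger balls around it. The common stabilizer of the integer vectors that stay finite grows in finitely many steps, and each step is governed by a polynomial trajectory.

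For $s\in B$, choose internally an element $\gamma(s)\in{}^*\Gamma$ minimizing the norm of $h(s)=\psi(s)\gamma(s)$. Call $s$ *regular* if $h(s)$ is finite and $y(s)=\operatorname{st}h(s)$ satisfies $y(s)\Gamma\in K$. By hypothesis, almost every point is regular.

For $p\in\mathcal P$, let $\rho_p(s)$ be the largest $\rho\le r$ such that
$$\|\psi(s')\gamma(s)p-h(s)p\|\le1\quad\text{for all }s'\in B(s,\rho).$$
This is a positive internal function of $s$. By Lemma 3.1, for regular $s$ and $\rho\le r$,
$$\psi(\cdot)\gamma(s)p\ \text{ is finite on }B(s,\rho)\iff\rho/\rho_p(s)\ \text{ is finite}.\tag{4.1}$$

Say that $p$ is *active* at a regular point $s$ if:

- $H_p$ is connected and has no nontrivial $\mathbb Q$-characters;
- $H_p$ fixes every $q\in\mathcal P$ for which $\psi(\cdot)\gamma(s)q$ is finite on $B(s,\rho_p(s))$.

Under left multiplication on $d\times d$ matrices, the identity matrix has trivial stabilizer. It is therefore active at every regular point. If $p,p'$ are active at $s$ and $\rho_p(s)\le\rho_{p'}(s)$, then $H_p\subset H_{p'}$. So *the stabilizers of the vectors active at a given point are nested.*

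For $p\in\mathcal P$ and $N\in\mathbb N$, put
$$E(p,N)=\{s\text{ regular}:\ p\text{ is active at }s,\ \|h(s)\|\le N\}.$$
By (4.1), these countably many sets lie in the $\sigma$-algebra generated by the internal sets. Call a regular point $s$ with $\operatorname{st}(|s-s_*|/r)<1$ *typical* if:

- the regular points have full measure in $B(s,\rho)$ for every $\rho\prec r$;
- whenever $s\in E(p,N)$, there is a standard $\eta>0$ such that $E(p,N)$ has measure at least $\eta$ in $B(s,\rho)$ for every $\rho\prec r$.

Almost every point is typical. To see this, let $E\subset B$ be internal, of normalized volume $|E|$, and transfer the Besicovitch covering theorem. The centers of balls in $B$ in which $E$ has density greater than $\eta$ form a set of measure $O(|E|/\eta)$. The points of $E$ that are centers of balls in $B$ in which $E$ has density less than $\eta$ form a set of measure $O(\eta)$. Apply the first bound to internal sets of arbitrarily small measure containing the irregular points. Apply the second to internal subsets exhausting $E(p,N)$ in measure.

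Call a connected $\mathbb Q$-group *anisotropic* if it contains no nontrivial $\mathbb Q$-split torus. This property passes to extensions. It is equivalent to compactness of the quotient of the real points by the integer points [B].

**Lemma 4.1.** *Let $s$ be typical, let $p$ be active at $s$, and suppose $\rho_p(s)\prec r$. Then there is a vector $p^+$, active at $s$, such that $H=H_p$ is a proper normal subgroup of $H^+=H_{p^+}$. Moreover:*

(i) *if $K$ is compact and $H$ is anisotropic, then $H^+$ is anisotropic;*

(ii) *if $H^+=\mathrm{SL}_d$, then $K=X$.*

*Proof.* Write $\rho=\rho_p(s)$, $\gamma=\gamma(s)$ and $y=y(s)$. We consider regular points $s'=s+\rho\tau$ with $\tau$ finite. Since $s$ is typical, the corresponding points $\operatorname{st}\tau$ are dense in $\mathbb R^k$.

*Step 1: limits at the scale $\rho$.* Put $\delta=\gamma(s')^{-1}\gamma$. The integer vector $\delta p=h(s')^{-1}\psi(s')\gamma p$ is finite, hence standard. By transfer it equals $\delta_0p$ for some $\delta_0\in\Gamma$, and so $\delta\in\delta_0\,{}^*H$. Put $z=y(s')\delta_0$.

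If $q\in\mathcal P$ is fixed by $H$, then $\psi(s')\gamma q=h(s')\delta_0q\approx zq$. By Lemma 3.1 there is a standard polynomial $v_q$ with $\psi(s+\rho\tau)\gamma q\approx v_q(\tau)$ for all finite $\tau$. It satisfies
$$v_q(0)=yq,\qquad v_q(\operatorname{st}\tau)=zq\quad\text{for regular }s'.\tag{4.2}$$
The polynomial $v_p$ is not constant, by the definition of $\rho$ and because $\rho<r$.

*Step 2: $\delta_0p$ is active at $s'$.* The map $\psi(\cdot)\gamma(s')\delta_0p=\psi(\cdot)\gamma p$ is finite on $B(s',\rho)$. So $\rho/\rho_{\delta_0p}(s')$ is finite.

Let $q\in\mathcal P$ be such that $\psi(\cdot)\gamma(s')q=\psi(\cdot)\gamma\delta^{-1}q$ is finite on $B(s',\rho_{\delta_0p}(s'))$. By Lemma 3.1 this map is also finite on $B(s,\rho)$. Hence $\delta^{-1}q$ is standard, and it is fixed by $H$ because $p$ is active at $s$. It follows that $\delta_0^{-1}q=\delta^{-1}q$. So $q$ is fixed by $\delta_0H\delta_0^{-1}$, as required.

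*Step 3: the limits normalize $H$.* Let $V$ be the representation containing $p$, and let $W\subset V$ be the subspace of $H$-fixed vectors. Let $w\in\mathcal P$ be a nonzero integer multiple of the exterior product of a basis of $W\cap V(\mathbb Z)$. Then $H$ fixes $w$.

Choose $N$ with $s\in E(p,N)$, and suppose that $s'\in E(p,N)$ as well. Both $p$ and $\delta_0p$ are active at $s'$. Their stabilizers are nested, connected and of equal dimension, so $\delta_0H\delta_0^{-1}=H$. Hence $\delta_0w=\pm w$, and
$$\|v_w(\operatorname{st}\tau)\|=\|y(s')w\|$$
is bounded in terms of $N$ and $w$.

Since $s$ is typical, $v_w$ obeys this bound on a fixed positive proportion of every ball centered at the origin. A polynomial with this property is constant. By (4.2), therefore, $y^{-1}z\in H_w(\mathbb R)$ for *every* regular $s'$ under consideration.

The group $H_w$ preserves $W$ and acts on it with determinant one. The kernel of the resulting homomorphism $\pi:H_w\to\mathrm{SL}(W)$ is $H$, because $p\in W$.

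*Step 4: the next group.* Define $\Theta(\tau)$ on a basis of $W\cap V(\mathbb Z)$ by
$$\Theta(\tau)q=y^{-1}v_q(\tau).$$
By (4.2), $\Theta(\operatorname{st}\tau)=\pi(y^{-1}z)$ on a dense set. So $\Theta$ is a nonconstant polynomial map into $\pi(H_w)$, with $\Theta(0)=I$.

Let $J$ be the group attached to $\Theta$ in Theorem 3.2, and put $H^+=\pi^{-1}(J)$. This group is connected and has no nontrivial $\mathbb Q$-characters, since the same holds for $H$ and $J$. It contains $H$ as a proper normal subgroup, and it contains all the elements $y^{-1}z$. By Chevalley's theorem it is the stabilizer of a rational line in some representation. Having no $\mathbb Q$-characters, it equals $H_{p^+}$ for an integer vector $p^+$ on that line.

We check that $p^+$ is active at $s$. By (4.2), $v_{p^+}$ is constant, so $\rho\prec\rho_{p^+}(s)$. Suppose that $\psi(\cdot)\gamma q$ is finite on $B(s,\rho_{p^+}(s))$. Then $H$ fixes $q$, and $v_q$ is constant by Lemma 3.1. Thus the $\mathbb Q$-group $H_q\cap H^+$ contains $H$ and all the elements $y^{-1}z$. By the minimality of $J$, it equals $H^+$.

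*Step 5: assertions (i) and (ii).* If $K$ is compact, the elements $y(s')$ stay in a compact subset of $G$. The lattices
$$\Theta(\operatorname{st}\tau)\big(W\cap V(\mathbb Z)\big)\subset y^{-1}y(s')V(\mathbb Z)$$
therefore have their nonzero vectors uniformly bounded away from zero. By Mahler's criterion and Theorem 3.2, $J$ is anisotropic. This proves (i).

If $H^+=\mathrm{SL}_d$, its proper connected normal subgroup $H$ is trivial, and $\pi$ is an isomorphism onto $J$. Then $\Theta_1=\pi^{-1}\circ\Theta$ is a polynomial map into $G$ whose image lies in no proper $\mathbb Q$-subgroup. For regular $s'$,
$$y\,\Theta_1(\operatorname{st}\tau)\Gamma=y(s')\Gamma\in K .$$
Since $K$ is closed, Theorem 3.2 gives $K=X$. ∎

*Proof of Proposition 3.4.* Fix a typical point $s$, and start with an active vector whose stabilizer is trivial. Apply Lemma 4.1 as long as $\rho_p(s)\prec r$. The dimension of the stabilizer increases each time, so we arrive at an active vector $p$ with $r/\rho_p(s)$ finite. By (4.1) and Lemma 3.1, $\psi(\cdot)\gamma(s)p$ is finite on $B$. Assertions (i) and (ii) follow from the corresponding parts of Lemma 4.1. ∎
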